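\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\def\bR{{\mathbb R}}
\def\bM{{\mathbb M}}
\def\cB{\mathscr{B}}
\def\cC{\mathscr{C}}
\def\cM{\mathscr{M}}
\def\cH{{\cal H}}
\def\sA{{\mathsf A}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\hfill{\sl Claude. Autonomous unpublished manuscript}
\par\bigskip
\noindent{\large\bf An elementary proof that localization on Cauchy surfaces of Minkowski spacetime implies causality}
\bigskip

\begin{abstract}
De Rosa and Moretti proved that every coherent, absolutely continuous family of normalized POVMs on the smooth spacelike Cauchy surfaces of Minkowski spacetime satisfies a general causality condition. We give a short, self-contained proof of their theorem in its full form. It rests on one lemma: two causally separated compact pieces of spacelike Cauchy surfaces lie on a common such surface. We prove the lemma by extending and mollifying a Lipschitz function on $\bR^3$, without the Bernal--S\'anchez theorems. The argument also shows that absolute continuity is unnecessary for Borel regions. As a complement, we prove that the region of influence of a measurable set is always measurable.
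\end{abstract}
\tableofcontents

\section{Introduction}

\subsection{Localization, normalization, and causality}
By Hegerfeldt's theorems \cite{H1,H2}, a relativistic particle of positive energy which is strictly localized in a bounded region spreads faster than light. Position is therefore described by positive-operator valued measures (POVMs) rather than by the Newton--Wigner projectors \cite{NW}. For POVMs on spacelike hyperplanes, Castrigiano \cite{C17} formulated the appropriate {\em causality condition} (CC): detection in a region $\Delta$ is at most as probable as detection in the region $\Delta'$ of any other hyperplane which is causally connected with $\Delta$.

De Rosa and Moretti \cite{DM} discovered that this condition comes for free when the system can be localized on {\em all} smooth spacelike Cauchy surfaces, with probabilities that agree on overlaps. Their main result, \cite[Theorem 32]{DM}, derives from this a {\em general causality condition} (GCC) for arbitrary pairs $S,S'$ of such surfaces.

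Their proof treats in turn compact submanifolds with boundary, open sets, compact sets, and measurable sets. In the first case it builds an auxiliary Cauchy surface which contains $\Delta$ and coincides with $S'$ outside a neighbourhood of $\Delta'$. This needs neighbourhoods with smoothed boundaries and two results of Bernal and S\'anchez, including the extension theorem \cite[Theorem 1.1]{BS}. The second case needs a Vitali-type covering and absolute continuity.

A very short route is known under a stronger hypothesis. If the localization is defined on all {\em achronal} Borel sets, causality follows from normalization \cite[(16) Theorem]{C24}; see \cite{CDM1,CDM2} for examples. This does not give the theorem of \cite{DM}, where only smooth spacelike surfaces carry POVMs. Indeed, two causally separated regions need not lie on a common smooth Cauchy surface: an example from \cite[Sect.~3.2]{C24} is the pair of half-hyperplanes $\{x^0=0,\ x^3\leq 0\}$ and $\{2x^0=x^3>0\}$.

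Our observation is that this obstruction disappears when {\em both} regions are compact, and that compact regions suffice. Let $K\subset S$ and $L\subset S'\setminus K'$ be compact. Then $K\cup L$ is the graph of a function with Lipschitz constant strictly less than $1$, which leaves room for smoothing. Hence $K$ and $L$ are disjoint parts of one spacelike Cauchy surface, and their probabilities add up to at most $1$. Letting $L$ fill $S'\setminus K'$ gives causality for $K$.

The results are the following.
\begin{itemize}
\item[(1)] {\bf Lemma \ref{GLUE}} and {\bf Theorem \ref{MAIN}}: {\em a complete elementary proof of the theorem of De Rosa and Moretti, including their inequality for possibly non-measurable $\Delta'$.}
\item[(2)] {\bf Remark \ref{NOAC}} and {\bf Proposition \ref{MEAS}}, which are not used in (1): {\em absolute continuity can be dropped for Borel regions, and $\Delta'$ is measurable whenever $\Delta$ is.} The latter point was left open in \cite[Sect.~3.2]{DM}.
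\end{itemize}

Several ingredients are due to others. Using normalization on an auxiliary surface is the idea of \cite{DM}, where a similar idea is also attributed to R.F.~Werner. For flat regions, Castrigiano showed that CC is equivalent to the requirement that the effects of two spacelike separated regions add up to at most $I$ (\cite[(14) Lemma]{C17}, \cite[Sect.~3.1]{C24}), and we borrow his passage to the complement of $\Delta'$. The statement of Lemma \ref{GLUE} could also be deduced from the much deeper extension theorems in \cite{BS,Min}. Our proof of it combines McShane's formula \cite{McS} with a standard way of smoothing Lipschitz functions (see, e.g., \cite{AFLR} and \cite[Sect.~3.2]{DLW}).

\subsection{Plan of the paper}
Section \ref{SECG} describes spacelike Cauchy surfaces as graphs. Section \ref{SECL} recalls the definitions of \cite{DM} and proves the theorem. Section \ref{SECD} compares the two proofs. The appendix contains the proof of Proposition \ref{MEAS}.

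\subsection{Notations and conventions}
We fix an inertial chart, set the speed of light to $1$, and write Minkowski spacetime as $\bM=\bR\times\bR^3$. Events are pairs $(s,x)$, and $\pi(s,x):=x$. A nonzero vector $(s,x)$ is {\bf timelike} if $|x|<|s|$ and {\bf spacelike} if $|x|>|s|$. The union of the causal future and the causal past of $\Delta\subset\bM$ is
$$J^+(\Delta)\cup J^-(\Delta)=\{(r,y)\in\bM \:|\: |x-y|\leq |s-r| \mbox{ for some } (s,x)\in\Delta\}\:.$$
{\bf Smooth} means $C^\infty$, and $\cB(X)$ is the Borel $\sigma$-algebra of $X$.

Let $\cH$ be a complex Hilbert space. A {\bf normalized POVM} on a $\sigma$-algebra over $X$ assigns to each set $\Delta$ of the $\sigma$-algebra a bounded operator $\sA(\Delta)\geq0$ on $\cH$, so that $\sA(X)=I$ and $\langle\psi|\sA(\cdot)\psi\rangle$ is a measure for every $\psi\in\cH$.

\section{Spacelike Cauchy surfaces of $\bM$ as graphs}\label{SECG}

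\begin{definition}
A {\bf spacelike Cauchy surface} is a smooth embedded hypersurface of $\bM$ whose nonzero tangent vectors are spacelike and which every inextendible timelike smooth curve meets exactly once. The set of these surfaces is denoted by $\cC^s_\bM$. \hfill$\blacksquare$
\end{definition}

The following facts are standard.

\begin{proposition}\label{GRAPH}
\begin{itemize}
\item[(a)] Every $S\in\cC^s_\bM$ is the graph $\{(t_S(x),x)\:|\:x\in\bR^3\}$ of a smooth function with $|\nabla t_S|<1$ everywhere.
\item[(b)] If $f:\bR^3\to\bR$ is smooth and $\sup|\nabla f|<1$, the graph of $f$ belongs to $\cC^s_\bM$.
\end{itemize}
\end{proposition}

\begin{proof}
The tangent vectors to the graph of a smooth $f$ are $(v\cdot\nabla f,v)$ with $v\in\bR^3$. So the graph is spacelike exactly when $|\nabla f|<1$ everywhere.

(a) Each line $\bR\times\{x\}$ is timelike, so it meets $S$ exactly once and is not tangent to $S$. Thus $\pi|_S$ is a bijective local diffeomorphism onto $\bR^3$, and its inverse defines $t_S$.

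(b) An inextendible timelike curve can be written as $s\mapsto(s,x(s))$ with $|\dot x|<1$. Its domain is all of $\bR$, since at a finite endpoint $x(s)$ would have a limit. The function $s-f(x(s))$ has derivative at least $1-\sup|\nabla f|>0$, so it has exactly one zero.
\end{proof}

The metric induces on $S\in\cC^s_\bM$ the Borel measure $\nu_S=\sqrt{1-|\nabla t_S|^2}\,d^3x$. Let $\overline{\nu_S}$ be its completion, with domain $\cM(S)$. Since the density is positive, $\pi$ identifies $\cM(S)$ with the Lebesgue sets of $\bR^3$, and the null sets correspond. Every Lebesgue set is the union of an increasing sequence of compact sets and a null set \cite[Theorem 2.20(b)]{Rudin}, so the same holds for every $\Delta\in\cM(S)$.

\section{Localization observables on spacelike Cauchy surfaces and their causality}\label{SECL}

\subsection{The observables and the causality condition}
The next two definitions are Definitions 21 and 26 of \cite{DM}.

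\begin{definition}\label{DEFL}
A {\bf spacelike Cauchy localization observable} is a family $\sA=\{\sA_S\}_{S\in\cC^s_\bM}$, where $\sA_S$ is a normalized POVM on $\cM(S)$ acting on a fixed $\cH$, with the following properties.
\begin{itemize}
\item[(a)] {\bf Coherence}: $\sA_S(\Delta)=\sA_{S'}(\Delta)$ whenever $\Delta\in\cM(S)\cap\cM(S')$.
\item[(b)] {\bf Absolute continuity}: $\sA_S(\Delta)=0$ whenever $\overline{\nu_S}(\Delta)=0$. \hfill$\blacksquare$
\end{itemize}
\end{definition}

\begin{definition}
Given $S,S'\in\cC^s_\bM$, the {\bf region of influence} of $\Delta\subset S$ on $S'$ is
$$\Delta':=(J^+(\Delta)\cup J^-(\Delta))\cap S'\:.$$
The observable $\sA$ satisfies the {\bf general causality condition} ({\bf GCC}) if $\sA_S(\Delta)\leq\sA_{S'}(\Delta')$ for all $S,S'\in\cC^s_\bM$ and all $\Delta\in\cM(S)$ with $\Delta'\in\cM(S')$. \hfill$\blacksquare$
\end{definition}

When $S$ and $S'$ are given, we write $t:=t_S$, $t':=t_{S'}$, and
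$$F(x,y):=|x-y|-|t(x)-t'(y)|\:.$$
Both $t$ and $t'$ are $1$-Lipschitz, so $F$ is $2$-Lipschitz in each variable. By definition,
\begin{equation}\label{INFL}
\pi(\Delta')=\{y\in\bR^3\:|\:F(x,y)\leq 0\mbox{ for some }x\in\pi(\Delta)\}\:.
\end{equation}
In particular, if $K\subset S$ is compact, then $K'$ is closed in $S'$: for $K\neq\varnothing$, its projection is the set where the continuous function $\min_{x\in\pi(K)}F(x,\cdot)$ is nonpositive.

\subsection{Two causally separated compact regions lie on one spacelike Cauchy surface}

\begin{lemma}\label{GLUE}
Let $S,S'\in\cC^s_\bM$, and let $K\subset S$ and $L\subset S'\setminus K'$ be compact. Then some $S''\in\cC^s_\bM$ contains $K\cup L$.
\end{lemma}

\begin{proof}
We may assume that $K$ and $L$ are nonempty. By (\ref{INFL}), $F$ has a positive minimum $m$ on $\pi(K)\times\pi(L)$. Let $U$ and $V$ be the closed $m/5$-neighbourhoods of $\pi(K)$ and $\pi(L)$. Then $F>0$ on the compact set $U\times V$, and in particular $U\cap V=\varnothing$. Take a closed ball $B\supset U\cup V$. By compactness,
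$$c:=\max\left\{\max_B|\nabla t|\,,\ \max_B|\nabla t'|\,,\ \max_{(x,y)\in U\times V}\frac{|t(x)-t'(y)|}{|x-y|}\right\}<1\:.$$
Hence the function $h_0$ equal to $t$ on $U$ and to $t'$ on $V$ is $c$-Lipschitz, and
$$h(x):=\min_{z\in U\cup V}\big(h_0(z)+c|x-z|\big)$$
is a $c$-Lipschitz extension of $h_0$ to $\bR^3$. It is smooth on $W:=\operatorname{int}U\cup\operatorname{int}V$.

Fix a smooth $\chi:\bR^3\to[0,1]$ with compact support in $W$ and equal to $1$ on $\pi(K)\cup\pi(L)$. Let $h_\epsilon$ be the convolution of $h$ with a smooth probability density supported in $\{|x|\leq\epsilon\}$. Then $h_\epsilon$ is smooth, $|\nabla h_\epsilon|\leq c$, and $|h-h_\epsilon|\leq\epsilon$. The function
$$f:=\chi h+(1-\chi)h_\epsilon$$
is smooth on $\bR^3$, and it equals $t$ on $\pi(K)$ and $t'$ on $\pi(L)$. Outside the support of $\chi$ we have $\nabla f=\nabla h_\epsilon$, while on $W$
$$\nabla f=\chi\nabla h+(1-\chi)\nabla h_\epsilon+(h-h_\epsilon)\nabla\chi\:.$$
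Thus $\sup|\nabla f|\leq c+\epsilon\max|\nabla\chi|$, which is less than $1$ for small $\epsilon$. By Proposition \ref{GRAPH}(b), the graph of $f$ is the required $S''$.
\end{proof}

\subsection{Every spacelike Cauchy localization observable is causal}

\begin{theorem}[{De Rosa and Moretti \cite[Theorem 32]{DM}}]\label{MAIN}
Every spacelike Cauchy localization observable $\sA$ satisfies GCC. Moreover, for all $S,S'\in\cC^s_\bM$, $\Delta\in\cM(S)$, and $\psi\in\cH$, with no assumption on $\Delta'$,
\begin{equation}\label{SUP}
\langle\psi|\sA_S(\Delta)\psi\rangle\leq\sup\{\langle\psi|\sA_{S'}(K')\psi\rangle\:|\:K\subset\Delta,\ K\mbox{ compact}\}\:.
\end{equation}
\end{theorem}

\begin{proof}
Fix $\psi$. For each surface $S$, the measure $\mu_S:=\langle\psi|\sA_S(\cdot)\psi\rangle$ has total mass $\|\psi\|^2$.

Let $K\subset S$ be compact. The open subset $S'\setminus K'$ of $S'$ is the union of an increasing sequence of compact sets $L_n$. They are disjoint from $K$, because $K\cap S'\subset K'$. Lemma \ref{GLUE} gives $S_n\in\cC^s_\bM$ containing $K\cup L_n$, and coherence yields
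$$\mu_S(K)+\mu_{S'}(L_n)=\mu_{S_n}(K\cup L_n)\leq\|\psi\|^2\:.$$
As $n\to\infty$, $\mu_{S'}(L_n)\to\|\psi\|^2-\mu_{S'}(K')$. Therefore
\begin{equation}\label{COMP}
\mu_S(K)\leq\mu_{S'}(K')\:.
\end{equation}

A set $\Delta\in\cM(S)$ is an increasing union of compact sets up to a $\overline{\nu_S}$-null set. By absolute continuity,
\begin{equation}\label{REG}
\mu_S(\Delta)=\sup\{\mu_S(K)\:|\:K\subset\Delta,\ K\mbox{ compact}\}\:.
\end{equation}
Together, (\ref{COMP}) and (\ref{REG}) give (\ref{SUP}). If $\Delta'\in\cM(S')$, the right-hand side of (\ref{SUP}) is at most $\mu_{S'}(\Delta')$, since $K\subset\Delta$ implies $K'\subset\Delta'$. As $\psi$ is arbitrary, this is GCC.
\end{proof}

The proof is complete. The rest of this section consists of complements.

\begin{remark}\label{NOAC}
Absolute continuity was used only in (\ref{REG}). For Borel $\Delta$ that identity holds anyway, because finite Borel measures on $\bR^3$ are inner regular \cite[Theorem 2.18]{Rudin}. Consequently, (\ref{SUP}) holds for all Borel $\Delta$ and for every family of normalized POVMs on the $\sigma$-algebras $\cB(S)$ which is coherent on compact sets. This covers singular families, such as the point masses carried by an inextendible timelike worldline. \hfill$\blacksquare$
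\end{remark}

The proviso $\Delta'\in\cM(S')$ in GCC is known to hold for flat surfaces \cite{C17} and for Borel $\Delta$ \cite[Proposition 27]{DM}. In fact it always holds.

\begin{proposition}\label{MEAS}
If $S,S'\in\cC^s_\bM$ and $\Delta\in\cM(S)$, then $\Delta'\in\cM(S')$.
\end{proposition}

\begin{proof} See Appendix \ref{APP}. \end{proof}

\begin{corollary}
A spacelike Cauchy localization observable satisfies $\sA_S(\Delta)\leq\sA_{S'}(\Delta')$ for all $S,S'\in\cC^s_\bM$ and all $\Delta\in\cM(S)$. In particular, as in \cite[Corollary 33]{DM}, its restriction to spacelike hyperplanes satisfies CC.
\end{corollary}

\begin{proof}
Combine Theorem \ref{MAIN} and Proposition \ref{MEAS}. When $S$ and $S'$ are hyperplanes, the inequality is CC by definition.
\end{proof}

\section{Discussion}\label{SECD}
The simplification comes from asking less of the auxiliary surface. In \cite{DM} it contains the whole complement in $S'$ of a neighbourhood of $\Delta'$. Here it contains only a compact part of $S'\setminus K'$. This has two consequences.
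\begin{itemize}
\item[(1)] The slope of the auxiliary surface can be kept below a constant less than $1$. Its existence and its Cauchy property then follow from calculus on $\bR^3$, and neither result of Bernal and S\'anchez is needed.
\item[(2)] The construction is insensitive to the shape of the regions, so it applies directly to arbitrary compact sets. Manifolds with boundary, the covering argument, the case of open regions, and the return from open to compact regions all disappear.
\end{itemize}
Lemma \ref{GLUE} and Theorem \ref{MAIN} hold with the same proofs in any number of space dimensions. Our proof of the lemma uses flatness, so in a curved spacetime one would still turn to extension theorems such as those of \cite{BS,Min}. We have not revisited the separate constructions of observables for Klein--Gordon particles in \cite{DM}.

\appendix
\section{Proof of Proposition \ref{MEAS}}\label{APP}
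We use the following fact \cite[Sect.~3.1.2]{EG}: a Lipschitz function $u:\bR^3\to\bR$ is differentiable, with $\nabla u=0$, at almost every point of $\{u=0\}$.

Let $D:=\pi(\Delta)$, which we may assume nonempty, and put $u(y):=\inf_{x\in D}F(x,y)$. Since $t$ is $1$-Lipschitz, $F(x,y)\geq-|t(y)-t'(y)|$. Hence $u$ is finite and $2$-Lipschitz. By (\ref{INFL}), $\pi(\Delta')$ contains the open set $\{u<0\}$ and the Lebesgue set $D\cap\{t=t'\}$. It suffices to show that the set $N$ of its remaining points is null.

Let $y\in N$. Then $u(y)=F(x,y)=0$ for some $x\in D$. Moreover $x\neq y$, since otherwise $y\in D\cap\{t=t'\}$. Put $e:=(x-y)/|x-y|$. For small $r>0$,
$$u(y+re)\leq F(x,y+re)\leq-r+|t'(y+re)-t'(y)|\leq-\big(1-|\nabla t'(y)|\big)\,r+o(r)\:.$$
As $|\nabla t'(y)|<1$, the function $u$ cannot be differentiable at $y$ with zero gradient. Since $N\subset\{u=0\}$, the quoted fact shows that $N$ is null. \hfill$\Box$

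\begin{thebibliography}{99}
\bibitem{AFLR} D. Azagra, J. Ferrera, F. L\'opez-Mesas, Y. Rangel, {\em Smooth approximation of Lipschitz functions on Riemannian manifolds}, J. Math. Anal. Appl. 326 (2007); arXiv:math/0602051.
\bibitem{BS} A.N. Bernal, M. S\'anchez, {\em Further results on the smoothability of Cauchy hypersurfaces and Cauchy time functions}, Lett. Math. Phys. 77 (2006); arXiv:gr-qc/0512095.
\bibitem{C17} D.P.L. Castrigiano, {\em Dirac and Weyl fermions -- the only causal systems}, arXiv:1711.06556.
\bibitem{C24} D.P.L. Castrigiano, {\em Achronal localization, representations of the causal logic for massive systems}, Lett. Math. Phys. 115 (2025), 25; arXiv:2408.08082.
\bibitem{CDM1} D.P.L. Castrigiano, C. De Rosa, V. Moretti, {\em Achronal localization and representation of the causal logic from a conserved current, application to the massive scalar boson}, arXiv:2501.12699.
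\bibitem{CDM2} D.P.L. Castrigiano, C. De Rosa, V. Moretti, {\em Representation of the causal logic for the Dirac system and the electron}, arXiv:2607.21266.
\bibitem{DLW} H. Dal Poz Kou\v{r}imsk\'a, A. Lieutier, M. Wintraecken, {\em A free lunch: manifolds of positive reach can be smoothed without decreasing the reach}, arXiv:2412.04899.
\bibitem{DM} C. De Rosa, V. Moretti, {\em Quantum particle localization observables on Cauchy surfaces of Minkowski spacetime and their causal properties}, arXiv:2402.13894 (numbering as in the version of April 2024).
\bibitem{EG} L.C. Evans, R.F. Gariepy, {\em Measure Theory and Fine Properties of Functions}, CRC Press (1992).
\bibitem{H1} G.C. Hegerfeldt, {\em Remark on causality and particle localization}, Phys. Rev. D 10 (1974), 3320.
\bibitem{H2} G.C. Hegerfeldt, {\em Violation of causality in relativistic quantum theory?}, Phys. Rev. Lett. 54 (1985), 2395.
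\bibitem{McS} E.J. McShane, {\em Extension of range of functions}, Bull. Amer. Math. Soc. 40 (1934), 837--842.
\bibitem{Min} E. Minguzzi, {\em On the regularity of Cauchy hypersurfaces and temporal functions in closed cone structures}, arXiv:1909.09352.
\bibitem{NW} T.D. Newton, E.P. Wigner, {\em Localized states for elementary systems}, Rev. Mod. Phys. 21 (1949), 400--406.
\bibitem{Rudin} W. Rudin, {\em Real and Complex Analysis}, 3rd ed., McGraw-Hill (1987).
\end{thebibliography}

\end{document}
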